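\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\hatQ}{\widehat{Q}}
\newcommand{\hatN}{\widehat{N}}
\newcommand{\hatG}{\widehat{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ed}{\overset{(d)}{=}}
\newcommand{\Bin}{\mathrm{Bin}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Growing numbers of gaps in sampling]{Total variation limits for growing numbers of gaps\\ in sampling from a residual allocation model}
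\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a sample of size $n$ from a residual allocation model with i.i.d.\ factors distributed like $H$, where $\xi=-\log(1-H)$ is non-lattice with finite mean. Pitman and Yakubovich found the joint limit law of any fixed number $k$ of top gaps between the order statistics. This article determines, under the same hypothesis, for which $k=k_n$ their limit remains valid in total variation. It does so if and only if the rescaled means of the first $k$ gaps are asymptotically correct in the Ces\`aro sense. It does so for every $k=o(n)$ if and only if $\xi$ is spread out. A necessary condition in terms of the characteristic function of $\xi$ is shown to be sufficient up to a factor $\log k$, which cannot be improved in general and is not needed if $\xi$ takes finitely many values. With $r+1$ values the range is at most $k=o((\log n)^r)$, and this range is attained exactly when the ratios of the values are badly approximable. The Arratia--Barbour--Tavar\'e approximation for small counts is extended as a consequence.
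\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H_1,H_2,\ldots$ be independent copies of a random variable $H\in(0,1)$. The {\em residual allocation model} (RAM), or {\em Bernoulli sieve} \cite{G04,GIM}, gives the positive integers the random probabilities
\[
P_j:=H_j\prod_{i=1}^{j-1}(1-H_i)\qquad(j=1,2,\ldots).
\]
View a sample $X_1,\ldots,X_n$ from $P_\bullet$ as $n$ balls thrown into boxes $1,2,\ldots$. Write $X_{1:n}\le\cdots\le X_{n:n}=:M_n$ for the order statistics and $N_{b:n}$ for the number of balls in box $b$. Seen from its right end, the configuration is described by the {\em reversed counts}, the {\em reversed tail counts} and the {\em gaps}
\[
\hatN_{i:n}:=N_{M_n-i:n},\qquad \hatQ_{i:n}:=\hatN_{0:n}+\cdots+\hatN_{i:n},\qquad \hatG_{j:n}:=X_{n+1-j:n}-X_{n-j:n},
\]
where $0\le i<M_n$ and $1\le j<n$. The gap $\hatG_{j:n}$ is the number of terms of $\hatQ_{\bullet:n}$ that equal $j$. Put
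\[
\xi:=-\log(1-H),\qquad \mu:=\E\xi,\qquad \phi(s):=\E e^{\ii s\xi},\qquad \mu_{i,j}:=\E H^i(1-H)^j .
\]
It is assumed throughout that
\begin{equation}\label{nonlat}
\xi\mbox{ is non-lattice and }\mu<\infty ,
\end{equation}
where non-lattice means that $\phi(s)\ne1$ for all $s\ne0$. The result to be strengthened here was obtained for the counts by Gnedin, Iksanov and Roesler \cite{GIR}, and in the following form by Pitman and Yakubovich.

\begin{theorem}{\em (Pitman and Yakubovich \cite{PY19})}.\label{thm:py}
The finite-dimensional distributions of $(\hatQ_{\bullet:n},\hatN_{\bullet:n},\hatG_{\bullet:n})$ converge to those of $(Q_\bullet,N_\bullet,G_\bullet)$, where $Q_\bullet$ is the Markov chain with
\begin{equation}\label{chain}
\P(Q_0=m)=\frac{\mu_{m,0}}{m\mu},\qquad \P(Q_{i+1}=m\mid Q_i=\ell)=\binom{m-1}{\ell-1}\mu_{m-\ell,\ell},
\end{equation}
$N_0=Q_0$, $N_i=Q_i-Q_{i-1}$, and $G_j$ is the number of visits of $Q_\bullet$ to $j$, with $\E G_j=1/(j\mu)$. The chain can be realized as $Q_i=N_Y(S^*_i)$, where $N_Y$ is a standard Yule process and $0<S_0^*<S_1^*<\cdots$ is an independent stationary renewal process with spacings distributed like $\xi$.
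\end{theorem}

To measure how much of the sample this limit describes, let
\[
d_{n,k}:=\dtv\bigl((\hatG_{1:n},\ldots,\hatG_{k:n}),(G_1,\ldots,G_k)\bigr)\qquad(1\le k<n),
\]
where $\dtv\in[0,1]$ is the total variation distance between laws. The first $k$ gaps carry the same information as the terms of $\hatQ_{\bullet:n}$ not exceeding $k$, so $d_{n,k}$ governs the counts and tail counts too. It is non-decreasing in $k$, and Theorem \ref{thm:py} says that $d_{n,k}\to0$ for fixed $k$. From now on $k=k_n$ may depend on $n$, and limits are taken as $n\to\infty$, possibly along a subsequence.

Growing $k$ is well understood for the GEM$(0,\theta)$ model, in which $\xi$ is exponential. There $d_{n,k}=0$ for all $k<n$ \cite{PY17}, and Arratia, Barbour and Tavar\'e \cite{ABT} showed that the numbers of boxes holding $1,\ldots,k$ balls are close to their limits in total variation whenever $k=o(n)$. Other work treats statistics such as the number of occupied boxes \cite{AIM,GIM}, or the structure of the limit chain \cite{DPT}. For a general RAM no result on $d_{n,k}$ with growing $k$ seems to be available. The natural guess is that $k=o(n)$ always suffices. The first theorem gives an exact criterion for every $H$ and every $k$, and identifies the models for which the guess is right. Recall that $\xi$ is {\em spread out} if some convolution power of its law is not singular with respect to Lebesgue measure.

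\begin{theorem}\label{thm:main}
Assume only \eqref{nonlat}.
\begin{itemize}
\item[(i)] For any sequence $1\le k<n$, there is the convergence $d_{n,k}\to0$ if and only if
\begin{equation}\label{defA}
A_{n,k}:=\frac1k\sum_{j=1}^k\bigl|\,j\mu\,\E\hatG_{j:n}-1\bigr|\to0 .
\end{equation}
\item[(ii)] If $\xi$ is spread out, then $d_{n,k}\to0$ for every $k=o(n)$. If $\xi$ is not spread out, then $d_{n,k}\to1$ for some $k=o(n)$.
\end{itemize}
\end{theorem}

So first moments decide the convergence of the whole joint law. The next theorem locates the admissible range of $k$ in terms of the characteristic function. Let
\begin{equation}\label{defLambda}
t:=\log\frac nk,\qquad \Lambda_{n,k}:=\min_{s\ge1}\Bigl\{t\,|1-\phi(s)|+\frac{s^2}{k}\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:fourier}
Assume \eqref{nonlat}, and let $k=o(n)$.
\begin{itemize}
\item[(i)] If $d_{n,k}\to0$ then $\Lambda_{n,k}\to\infty$. If $\Lambda_{n,k}\to0$ then $d_{n,k}\to1$.
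\item[(ii)] If $\Lambda_{n,k}\ge22\max(1,\mu)\log k$ for all large $n$, then $d_{n,k}\to0$.
\item[(iii)] If $\xi$ is spread out, or takes finitely many values, then $d_{n,k}\to0$ if and only if $\Lambda_{n,k}\to\infty$.
\item[(iv)] The order $\log k$ in \textup{(ii)} is optimal. There are a bounded $\xi$ with $\inf_{s\ge1}|1-\phi(s)|>0$, a constant $c>0$, and a sequence of pairs $(n,k)$ with $k\to\infty$ and $k\le n^{1-c}$, along which $\Lambda_{n,k}\ge c\log k$ and $d_{n,k}\to1$.
\end{itemize}
\end{theorem}

For instance, if $\gamma:=\inf_{s\ge1}|1-\phi(s)|>0$, as under Cram\'er's condition, then (ii) covers all $k\le n^a$ with $a=\gamma/(\gamma+22\max(1,\mu))$. By (iv), the exponent cannot in general be taken close to $1$. When $H$ takes finitely many values the range is much shorter, and is decided by Diophantine approximation.

\begin{corollary}\label{crl:finite}
Suppose that $\xi$ takes exactly $r+1$ values $a_0,\ldots,a_r$, and let
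\[
\beta(q):=\max_{1\le j\le r}\dist(qa_j/a_0,\BZ)\qquad(q=1,2,\ldots).
\]
\begin{itemize}
\item[(i)] For $k=o(n)$, $d_{n,k}\to0$ if and only if $\min_{q\ge1}\{t\beta(q)^2+q^2/k\}\to\infty$.
\item[(ii)] If $d_{n,k}\to0$ then $k=o((\log n)^r)$. If $k/(\log n)^r\to\infty$ then $d_{n,k}\to1$.
\item[(iii)] $d_{n,k}\to0$ for every $k=o((\log n)^r)$ if and only if $(a_1/a_0,\ldots,a_r/a_0)$ is badly approximable, that is $\inf_q q^{1/r}\beta(q)>0$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{crl:none}
For every sequence $k\to\infty$ there is a two-valued $H$ subject to \eqref{nonlat} with $\limsup d_{n,k}=1$.
\end{corollary}

Thus no growing range is common to all models. For $k$ proportional to $n$ the distance has an explicit limit. Let $0=S_0<S_1<\cdots$ be the random walk with steps $-\log(1-H_i)$, with renewal measure $U:=\sum_{i\ge0}\P(S_i\in\cdot)$ and overshoot $R(x):=\min\{S_i-x:S_i>x\}$. Let $R_\infty$ have the stationary density $\P(\xi>y)/\mu$, $y>0$, and put $D(x):=\dtv(R(x),R_\infty)$.

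\begin{corollary}\label{crl:linear}
If $k/n\to e^{-x}$, where $x>0$ and $U\{x\}=0$, then $d_{n,k}\to D(x)$. In particular, $d_{n,\lfloor\alpha n\rfloor}\to0$ for every $\alpha\in(0,1)$ if and only if the model is \textup{GEM}$(0,\theta)$ for some $\theta$.
\end{corollary}

Next, let $K_{j:n}$ be the number of boxes $b\le M_n$ with $N_{b:n}=j$, and let $K_j$ be the number of $i$ with $N_i=j$. The following corollary extends the range $k=o(n)$ of \cite{ABT} beyond the Ewens sampling formula. Limits for fixed $k$ were found in \cite{GIR}.

\begin{corollary}\label{crl:small}
If $\xi$ is spread out and $\E|\log H|<\infty$, then for every $k=o(n)$
\[
\dtv\bigl((K_{0:n},\ldots,K_{k:n}),(K_0,\ldots,K_k)\bigr)\to0 .
\]
\end{corollary}

Finally, the whole range $k=o(n)$ is available for every model if a small relative error is allowed.

\begin{proposition}\label{prp:coupling}
Assume only \eqref{nonlat}. For every $k=o(n)$ the sequences $\hatQ_{\bullet:n}$ and $Q_\bullet$ can be coupled so that $\max\{|\hatQ_{i:n}/Q_i-1|:Q_i\le k\}\to0$ in probability.
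\end{proposition}

Here is the picture behind these results. On a logarithmic scale the top $k$ balls lie beyond a level close to $t$, and they locate the nearby box boundaries $S_i$ with an error of order $k^{-1/2}$. The limit law is correct when the renewal process, after running for time $t$, looks stationary at that resolution. An oscillation of frequency $s$ is damped by the passage of time and by the observation error, and the two terms of \eqref{defLambda} measure these two effects.

The proofs start from the tail count chain and the point process representation of \cite{G04,GIR,PY19}. Lower bounds on $|1-\phi|$ are a classical source of rates in the renewal theorem \cite{Carlsson,Boyer,LS}. Corollary \ref{crl:finite} is related to the theorem of Hensley and Su \cite{HS} that badly approximable rotations give the fastest decay of discrepancy for random walks on the circle. Parts (i) and (ii) of Theorem \ref{thm:fourier} are analogous to the comparison of mixing and relaxation times for finite chains \cite[Chapter 12]{LP}.

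\section{Preliminaries}

Standard facts from renewal theory are collected in the Appendix. The letter $C$ denotes constants which depend only on the law of $H$.

\subsection{Tail counts}
Let $\eps_1,\ldots,\eps_n$ be i.i.d.\ standard exponential variables independent of $S_\bullet$, with order statistics $\eps_{1:n}<\cdots<\eps_{n:n}$. The sample is realized by putting ball $m$ in box $b$ when $S_{b-1}<\eps_m\le S_b$. The tail counts
\[
Q^*_{i:n}:=\#\{m\le n:\eps_m>S_i\}\qquad(i\ge0)
\]
form a Markov chain started at $n$, with transition matrix $q^*(m,\ell):=\binom m\ell\mu_{m-\ell,\ell}$. Its non-zero terms, read backwards, are $\hatQ_{\bullet:n}$. Its potential function $g_{j:n}:=\sum_i\P(Q^*_{i:n}=j)$ satisfies $g_{j:n}=\E\hatG_{j:n}$ for $1\le j<n$. Since $\E Q^*_{i:\ell}=\ell(1-\E H)^i$,
\begin{equation}\label{green}
\sum_{j\ge1}j\,g_{j:\ell}=\frac{\ell}{\E H}.
\end{equation}
A binomial$(m,p)$ variable satisfies $\E(1+\Bin(m,p))^{-1}\le1/((m+1)p)$, whence
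\begin{equation}\label{bin}
\P(\Bin(m,p)\le x)\le\min\Bigl(1,\frac{x+1}{(m+1)p}\Bigr)\qquad(x\ge0).
\end{equation}

\subsection{The level below the top $k$ balls}
Let $T:=\eps_{n-k:n}$. R\'enyi's representation $T\ed\sum_{j=k+1}^n\eps_j/j$ gives
\begin{equation}\label{Tmom}
\E(T-t)^2\le2/k
\end{equation}
and $|\E e^{\ii sT}|^2=\prod_{j=k+1}^n(1+s^2/j^2)^{-1}$. Hence, if $n\ge2k$,
\begin{equation}\label{Tcf}
e^{-s^2/2k}\le|\E e^{\ii sT}|\le\Bigl(1+\frac{s^2}{4k^2}\Bigr)^{-k/2}.
\end{equation}
For $|s|\le k$ the right side is at most $e^{-s^2/10k}$. If $k=o(n)$ then $T\to\infty$ in probability by \eqref{Tmom}, so $R(T)$ converges in distribution to $R_\infty$.

\subsection{Reduction to the entrance state}
Let $e_1,\ldots,e_k$ be standard exponential variables and $S'_\bullet$ a copy of $S_\bullet$, all independent of each other and of $R(T)$ and $R_\infty$. Put
\[
B(x):=\#\{m\le k:e_m>x\},\qquad L_{n,k}:=B(R(T)),\qquad L_{\infty,k}:=B(R_\infty).
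\]

\begin{lemma}\label{lmm:entrance}
The non-zero terms of $(B(R(T)+S'_i),i\ge0)$, read backwards, are distributed like the terms of $\hatQ_{\bullet:n}$ not exceeding $k$. The same holds with $R_\infty$ and $Q_\bullet$ in place of $R(T)$ and $\hatQ_{\bullet:n}$. Consequently
\begin{equation}\label{exact}
d_{n,k}=\dtv(L_{n,k},L_{\infty,k})\le\dtv(R(T),R_\infty)\le\E D(T).
\end{equation}
\end{lemma}

\begin{proof}
Almost surely $Q^*_{i:n}\le k$ iff $S_i>T$. Given $T$ and $S_\bullet$, the $k$ points $\eps_m$ above $T$ exceed $T$ by independent standard exponential amounts. The renewal points above $T$ are distributed like $T+R(T)+S'_\bullet$. This proves the first claim.

Let $0=Y_0<Y_1<\cdots$ be the birth times of $N_Y$. By R\'enyi's representation one may take $Y_j=e_{k:k}-e_{k-j:k}$ for $0\le j\le k$, with $e_{0:k}:=0$. Then $Q_i\le k$ iff $S_i^*<Y_k$, and in that case $Q_i=B(Y_k-S^*_i)$ almost surely. Given the Yule process, the points $Y_k-S_i^*$ in $(0,Y_k)$ are distributed like the points $R_\infty+S'_i$ in that interval, by Proposition \ref{prp:renewal}(c). This proves the second claim.

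By lack of memory, both sequences in the statement are Markov chains with transition matrix $q^*$. Their initial states are $L_{n,k}$ and $L_{\infty,k}$, and the two gap vectors are their occupation counts of $1,\ldots,k$. The initial state can be read from the gap vector, as the largest index of a non-zero entry, or $0$ if there is none. Given the initial state, the two vectors have the same law. This gives the equality in \eqref{exact}. The inequalities hold because $\dtv$ is contracted by Markov kernels and is convex.
\end{proof}

\section{Proofs}

\subsection{First moments and spread out factors}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
It is enough to show that for every $0<\delta<1$
\begin{equation}\label{twosided}
\frac{\E H}{2\mu}A_{n,k}\le d_{n,k}\le\frac{2A_{n,k}}{\mu\delta}+\E\min(1,2\delta e^{R_\infty}),
\end{equation}
since the last term tends to $0$ with $\delta$. Put
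\[
\eta_j:=g_{j:n}-\frac1{j\mu},\qquad \Delta_\ell:=\P(L_{n,k}=\ell)-\P(L_{\infty,k}=\ell),
\]
so that $A_{n,k}=(\mu/k)\sum_{j\le k}j|\eta_j|$ and $2d_{n,k}=\sum_{\ell=0}^k|\Delta_\ell|$. By Lemma \ref{lmm:entrance}, $\eta_j=\sum_{\ell=j}^k\Delta_\ell\,g_{j:\ell}$. So \eqref{green} gives $\sum_{j\le k}j|\eta_j|\le2kd_{n,k}/\E H$, which is the left inequality.

In either chain a visit to $\ell$ is the initial state or follows a visit to some $m\in[\ell,k]$. Subtracting the two resulting equations gives
\[
\Delta_\ell=\eta_\ell-\sum_{m=\ell}^k\eta_m\,q^*(m,\ell)\qquad(1\le\ell\le k).
\]
Therefore
\[
\sum_{\delta k\le\ell\le k}|\Delta_\ell|\le2\sum_{\delta k\le\ell\le k}|\eta_\ell|\le\frac{2A_{n,k}}{\mu\delta}.
\]
If $\delta k<1$, the left side is $\sum_{\ell\ge1}|\Delta_\ell|\ge d_{n,k}$, because $\sum_{\ell\ge0}\Delta_\ell=0$. If $\delta k\ge1$, use instead
\[
d_{n,k}=\sum_\ell(-\Delta_\ell)_+\le\P(L_{\infty,k}<\delta k)+\sum_{\delta k\le\ell\le k}|\Delta_\ell| ,
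\]
and bound the probability by $\E\min(1,2\delta e^{R_\infty})$ using \eqref{bin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:linear}]
For $0\le x<y$, $R(x)=R(y)+y-x$ unless there is a renewal in $(x,y]$. The density of $R_\infty$ is non-increasing and at most $1/\mu$, so a shift by $y-x$ moves its law by at most $(y-x)/\mu$ in total variation. Hence
\begin{equation}\label{Dcont}
|D(x)-D(y)|\le U(x,y]+(y-x)/\mu .
\end{equation}
Let $k/n\to e^{-x}$ with $U\{x\}=0$. Then $T\to x$ in probability, and $D$ is continuous at $x$, so $\limsup d_{n,k}\le D(x)$ by \eqref{exact}. The function $R$ is almost surely continuous at $x$. So $L_{n,k}/k$ and $L_{\infty,k}/k$ converge in distribution to $e^{-R(x)}$ and $e^{-R_\infty}$. As $\dtv$ is lower semicontinuous under weak convergence, $\liminf d_{n,k}\ge D(x)$.

If $d_{n,\lfloor\alpha n\rfloor}\to0$ for all $\alpha$, then $D$ vanishes outside a countable set, and $D(0)=0$ by \eqref{Dcont}. This says that $\xi$ has density $\P(\xi>y)/\mu$, so $\xi$ is exponential. Conversely, $D\equiv0$ for exponential $\xi$, and \eqref{exact} applies.
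\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
If $\xi$ is spread out and $k=o(n)$, then $\E D(T)\to0$ by Proposition \ref{prp:renewal}(d), and \eqref{exact} applies. If $\xi$ is not spread out, then $U$ is singular. The law of $x+R(x)$ is dominated by $U$, so $D\equiv1$. By Corollary \ref{crl:linear}, $d_{n,\lfloor\alpha n\rfloor}\to1$ for arbitrarily small $\alpha>0$, and a diagonal argument produces the required $k=o(n)$.
\end{proof}

\subsection{The lower bound}
Write $\psi(s):=1-\re\phi(s)\le|1-\phi(s)|$. By \eqref{nonlat}, $\psi$ is bounded away from $0$ on compact subsets of $[1,\infty)$.

\begin{proof}[Proof of Theorem \ref{thm:fourier}\textup{(i)}]
Suppose that $\Lambda_{n,k}$ is bounded along a subsequence, and let $s=s_n$ attain the minimum in \eqref{defLambda}. Passing to a further subsequence, assume that
\[
t\,|1-\phi(s)|\to\zeta<\infty,\qquad s^2/k\to\sigma^2<\infty .
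\]
Since $t\to\infty$, it follows that $\psi(s)\to0$. So $s\to\infty$, and then $k\to\infty$. Consider the test function $F(\ell):=(\ell/k)^{-\ii s}$, with $F(0):=1$. For bounded $x$,
\[
s\log\frac{B(x)}{ke^{-x}}=s\,\frac{B(x)-ke^{-x}}{ke^{-x}}+O_\P(s/k),
\]
and the first term on the right has variance $(e^x-1)s^2/k$. So the central limit theorem gives
\begin{equation}\label{clt}
\E F(B(x))=e^{\ii sx}w(x)+o(1),\qquad w(x):=\exp\bigl(-\tfrac12\sigma^2(e^x-1)\bigr),
\end{equation}
uniformly for $x$ in bounded sets. Since $R_\infty$ has a density, the Riemann--Lebesgue lemma gives $\E F(L_{\infty,k})\to0$. The same argument with $s$ replaced by its multiples shows that $F(L_{\infty,k})$ converges in distribution to the uniform law on the unit circle.

Let $\tau:=\min\{i:S_i>T\}$. As $R(T)=S_\tau-T$ is tight, \eqref{clt} gives
\begin{equation}\label{Fn}
\E F(L_{n,k})=\E\bigl[e^{\ii sS_\tau}e^{-\ii sT}w(R(T))\bigr]+o(1).
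\end{equation}
Fix $0<\delta<1$, and let $j:=\lfloor(1-\delta)t/\mu\rfloor$ and $j':=\lfloor(1+\delta)t/\mu\rfloor$. By the law of large numbers and \eqref{Tmom}, $\P(j<\tau\le j')\to1$ and $T-S_j\to\infty$ in probability. The martingale $W_i:=e^{\ii s(S_{j+i}-S_j)}\phi(s)^{-i}$ satisfies $\E|W_i-1|^2=|\phi(s)|^{-2i}-1$ and
\[
|e^{\ii sS_{j+i}}-e^{\ii sS_j}|\le|W_i-1|+i\,|1-\phi(s)| .
\]
Doob's maximal inequality over $0\le i\le j'-j$ therefore gives
\[
\limsup\E|e^{\ii sS_\tau}-e^{\ii sS_j}|\le2\bigl(e^{4\delta\zeta/\mu}-1\bigr)^{1/2}+2\delta\zeta/\mu=:\omega(\delta).
\]
Given $S_j=y$ and $T=x\ge y$, the overshoot $R(T)$ is distributed like $R(x-y)$. So by Proposition \ref{prp:renewal}(c) and the independence of $S_j$ and $T$,
\[
\E\bigl[e^{\ii sS_j}e^{-\ii sT}w(R(T))\bigr]=\phi(s)^j\,\E e^{-\ii sT}\,\E w(R_\infty)+o(1).
\]
Here $\liminf|\phi(s)|^j\ge e^{-\zeta/\mu}$, and $\liminf|\E e^{-\ii sT}|\ge e^{-\sigma^2/2}$ by \eqref{Tcf}. Since $\omega(\delta)\to0$ as $\delta\to0$, \eqref{Fn} yields
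\begin{equation}\label{lower}
\liminf|\E F(L_{n,k})|\ge e^{-\zeta/\mu-\sigma^2/2}\,\E w(R_\infty)>0 .
\end{equation}
But $|\E F(L_{n,k})-\E F(L_{\infty,k})|\le2d_{n,k}$ by \eqref{exact}, so $d_{n,k}$ does not tend to $0$.

If $\Lambda_{n,k}\to0$, then $\zeta=\sigma=0$ and the bound in \eqref{lower} equals $1$. So $F(L_{n,k})$ lies with probability tending to $1$ in an arc whose length tends to $0$. Since $F(L_{\infty,k})$ is asymptotically uniform, $d_{n,k}\to1$.
\end{proof}

\subsection{The upper bounds}
The following lemma needs no moment of $\xi$ beyond the first. The cutoff in its proof is the usual convolution of many short uniform densities \cite[\S1.3]{Hormander}.

\begin{lemma}\label{lmm:upper}
Suppose that $k\to\infty$ and $k=o(n)$, and let $m=m_n$ be positive integers such that
\[
I_n:=\int_1^k\frac{t\,e^{-s^2/10k}}{|1+t(1-\phi(s))|^2}\,\min\Bigl(1,\frac{8\mu m}{t|1-\phi(s)|}\Bigr)^m ds\to0 .
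\]
Then $d_{n,k}\to0$.
\end{lemma}

\begin{proof}
Let $f$ be the density of $T$. The points $S_i-T$ have intensity $u(x):=\int f(y-x)\,U(dy)$. The positive ones are distributed like $R(T)+S'_\bullet$. So with $\nu$ the law of $\xi$ and $u_+:=u\ind_{(0,\infty)}$,
\begin{equation}\label{density}
R(T)\mbox{ has density }u_+-u_+*\nu .
\end{equation}
The same formula with $u\equiv1/\mu$ gives the density of $R_\infty$. By \eqref{exact}, for every $b>0$,
\[
d_{n,k}\le\P(R_\infty>b)+2\int_0^b|u(x)-1/\mu|\,dx .
\]
It remains to show that the integral tends to $0$ for each fixed $b$.

{\em Splitting the renewal measure.} Let $(Z_v,v\ge0)$ be the compound Poisson process with unit rate and jump law $\nu$, so that $U=\int_0^\infty\P(Z_v\in\cdot)\,dv$. Let $\chi$ be the convolution of $\ind_{[0,2/\mu]}$, the uniform density on $[0,1/(4\mu)]$, and $m$ copies of the uniform density on $[0,1/(4\mu m)]$. Then $0\le\chi\le1$, and $\chi=1$ on $[1/(2\mu),2/\mu]$. The Laplace transform of the uniform density on $[0,h]$ has modulus at most $\min(1,2/(h|z|))$ for $\re z\ge0$. So the Laplace transform of $\chi$ satisfies
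\begin{equation}\label{chi}
|\widetilde\chi(z)|\le\frac{C}{|1+z|^2}\min\Bigl(1,\frac{8\mu m}{|z|}\Bigr)^m\qquad(\re z\ge0).
\end{equation}
Write $U=U_1+U_2$ with $U_1:=\int_0^\infty\chi(v/t)\P(Z_v\in\cdot)\,dv$, and correspondingly $u=u_1+u_2$. Fix a Schwartz function $\kappa$ whose Fourier transform takes values in $[0,1]$ and equals $1$ on $[-1,1]$. Then
\[
u=u*\kappa+(u_2-u_2*\kappa)+(u_1-u_1*\kappa).
\]

{\em The first term.} By Proposition \ref{prp:renewal}(b), $u*\kappa(x)=\E\int\kappa(x+T-y)\,U(dy)$ converges boundedly to $1/\mu$.

{\em The second term.} Only times $v<t/(2\mu)$ and $v>2t/\mu$ contribute to $U_2$. By the strong Markov property and the law of large numbers, for each $h>0$,
\[
U_2[t-h,t+h]\le U[0,2h]\,\bigl\{\P(Z_{t/(2\mu)}\ge t-h)+\P(Z_{2t/\mu}\le t+h)\bigr\}\to0 .
\]
So $\int_a^{a+b}u_2=\E\,U_2[T+a,T+a+b]$ tends to $0$ for each real $a$, by \eqref{Tmom}, and it is bounded by $U[0,b]$. By dominated convergence $\int_0^b|u_2-u_2*\kappa|\to0$.

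{\em The third term.} The Fourier transform of $U_1$ is $t\widetilde\chi(t(1-\phi(s)))$. By Fourier inversion, \eqref{Tcf}, \eqref{chi} and Lemma \ref{lmm:local},
\begin{align*}
\sup_x|u_1(x)-u_1*\kappa(x)|&\le\frac1\pi\int_1^\infty t\,|\widetilde\chi(t(1-\phi(s)))|\,|\E e^{\ii sT}|\,ds\\
&\le CI_n+C\sum_{a\ge k}\Bigl(1+\frac{a^2}{4k^2}\Bigr)^{-k/2}.
\end{align*}
The last sum is $O(k(4/5)^{k/2})$, so the bound tends to $0$.
\end{proof}

In proving that $d_{n,k}\to0$ one may assume that $k\to\infty$, by passing to subsequences and using Theorem \ref{thm:py}.

\begin{proof}[Proof of Theorem \ref{thm:fourier}\textup{(ii)}]
Write $\Lambda=\Lambda_{n,k}$, and take $m:=\lfloor\Lambda/(16e\mu)\rfloor$, which is positive for large $n$. For each $s\ge1$, either $t|1-\phi(s)|\ge\Lambda/2$ or $s^2/k\ge\Lambda/2$. In the first case the $m$th power in $I_n$ is at most $e^{-m}$. In the second case $e^{-s^2/10k}\le e^{-\Lambda/40}e^{-s^2/20k}$. By Lemma \ref{lmm:local},
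\[
I_n\le C\bigl(e^{-m}+e^{-\Lambda/40}\bigr)\sum_{a\ge1}e^{-a^2/20k}\le C\sqrt k\,\bigl(e^{-\Lambda/(16e\mu)}+e^{-\Lambda/40}\bigr).
\]
This tends to $0$, because $22/(16e)>1/2$ and $22/40>1/2$.
\end{proof}

Suppose now that $\xi$ takes the values $a_0,\ldots,a_r$. By \eqref{nonlat}, $r\ge1$ and $\beta(q)>0$ for all $q$. Put
\[
\rho(s):=t\psi(s)+\frac{s^2}k,\qquad \Lambda':=\min_{s\ge1}\rho(s),\qquad \Lambda'':=\min_{q\ge1}\Bigl\{t\beta(q)^2+\frac{q^2}k\Bigr\}.
\]

\begin{lemma}\label{lmm:compare}
Let $\xi$ take finitely many values, and let $k=o(n)$. Along any subsequence on which one of $\Lambda_{n,k},\Lambda',\Lambda''$ is bounded, their ratios are eventually bounded above and below by positive constants.
\end{lemma}

\begin{proof}
Clearly $\Lambda'\le\Lambda_{n,k}$. Suppose that $\Lambda'$ is bounded and attained at $s$. Then $\psi(s)\to0$ and $s\to\infty$. By the Cauchy--Schwarz inequality, $|\im\phi(s)|$ and $|\phi'(s)-\ii\mu|$ are at most $C\psi(s)^{1/2}$. With $h:=-\im\phi(s)/\mu$, Taylor's formula gives
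\[
\phi(s+h)-1=-\psi(s)+\ii\im\phi(s)+\ii h\mu+O\bigl(|h|\psi(s)^{1/2}+h^2\bigr)=O(\psi(s)).
\]
Eventually $1\le s+h\le2s$, so $\Lambda_{n,k}\le C\Lambda'$. Also $\dist(sa_j/2\pi,\BZ)\le C\psi(s)^{1/2}$ for every $j$. So the integer $q$ nearest to $sa_0/2\pi$ eventually satisfies $1\le q\le Cs$ and $\beta(q)\le C\psi(s)^{1/2}$, whence $\Lambda''\le C\Lambda'$.

Finally, if $\Lambda''$ is bounded and attained at $q$, then $\beta(q)\to0$, so $q\to\infty$. Taking $s=2\pi q/a_0$ gives $\psi(s)\le2\pi^2\beta(q)^2$, so $\Lambda'\le C\Lambda''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}\textup{(iii)}]
Necessity is part (i), and the spread out case follows from Theorem \ref{thm:main}(ii). So let $\xi$ take $r+1$ values, and suppose that $\Lambda_{n,k}\to\infty$. Then $\Lambda'\to\infty$ by Lemma \ref{lmm:compare}, and it may be assumed that $\Lambda'\ge1$. Define $\Phi:\BR\to\mathbb C^{r+1}\times\BR=\BR^{2r+3}$ by
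\[
\Phi(s):=\Bigl(\bigl(\sqrt{t\,\P(\xi=a_j)/2}\;e^{\ii sa_j}\bigr)_{0\le j\le r},\ s/\sqrt k\Bigr),
\]
so that $|\Phi(s)-\Phi(s')|^2=\rho(s-s')$. Points at distance at least $1$ thus have images at distance at least $1$. For $M\ge1$, the set $\{\rho\le M\}$ is mapped into the ball of radius $\sqrt M$ about $\Phi(0)$. By comparison of volumes, it contains at most $(2\sqrt M+1)^{2r+3}$ points at mutual distances at least $1$. So it is covered by $CM^{r+3/2}$ intervals of length $2$.

Take $m:=r+2$ in Lemma \ref{lmm:upper}. Then
\[
e^{-s^2/10k}\min\Bigl(1,\frac{8\mu m}{t|1-\phi(s)|}\Bigr)^m\le C(1+s^2/k)^{-m}(1+t\psi(s))^{-m}\le C\rho(s)^{-m}.
\]
Split the range of integration into the sets $\{2^j\Lambda'\le\rho<2^{j+1}\Lambda'\}$, $j\ge0$, and apply Lemma \ref{lmm:local} on each covering interval. This gives
\[
I_n\le C\sum_{j\ge0}(2^j\Lambda')^{r+3/2-m}\le C(\Lambda')^{-1/2}\to0 .\qedhere
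\]
\end{proof}

\subsection{Optimality of the logarithm}
The construction uses the principle of Alon and Roichman \cite{AR} that logarithmically many random generators give a spectral gap.

\begin{proof}[Proof of Theorem \ref{thm:fourier}\textup{(iv)}]
There is an integer $C_1$ such that, for every integer $m\ge1$, some list of $C_1m$ points of $[0,1]$ has an empirical characteristic function of modulus at most $3/4$ on $[4,4e^m]$. Indeed, choose the points independently and uniformly. For $s\ge4$ the mean of this function has modulus at most $1/2$. By Hoeffding's inequality and a union bound, if $C_1$ is large then with positive probability the function is within $1/8$ of its mean at all points of a grid of mesh $1/8$ in $[4,4e^m]$. Its Lipschitz constant is at most $1$, and the claim follows.

Let $m_\ell:=2^{2^\ell}$, $\delta_0:=1$ and $\delta_\ell:=\delta_{\ell-1}e^{-m_\ell}$. Let $V_1,V_2,\ldots$ be independent, with $V_\ell$ picked uniformly from the list for $m=m_\ell$, and put
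\[
\xi:=1+\sum_{\ell\ge1}\delta_{\ell-1}V_\ell\in[1,3].
\]
For $4/\delta_{\ell-1}\le s\le4/\delta_\ell$, the $\ell$th summand ensures that $|\phi(s)|\le3/4$. So this bound holds for all $s\ge4$. Hence \eqref{nonlat} holds, and $\gamma:=\inf_{s\ge1}|1-\phi(s)|>0$.

Let $\ell\to\infty$, and put $m:=m_\ell$ and $J:=\lfloor c_1m\rfloor$, where $c_1>0$ is so small that $\binom{J+C_1m}{J}\le e^{m/2}$. Take
\[
k:=\lceil e^{2m}\rceil,\qquad n:=\lceil ke^{J/2}\rceil .
\]
Then $t=J/2+o(1)$, so $k\le n^{1-c}$ and $\Lambda_{n,k}\ge\gamma t\ge c\log k$ for some $c>0$.

Truncating the series for $\xi$ after $\ell$ terms changes each of $S_0,\ldots,S_J$ by at most $2Je^{-m}$. The truncated sums take values in a deterministic set $\mathcal S$ with
\[
\#\mathcal S\le(J+1)\prod_{p=1}^\ell\binom{J+C_1m_p}{J}\le e^{m/2}(J+1)^{1+2C_1\sqrt m}=e^{m/2+o(m)} .
\]
Since $\xi\ge1$, the index $\tau$ of the first renewal above $T$ satisfies $\tau\le T+1\le J$ with probability tending to $1$. Both $R(T)$ and $R_\infty$ are at most $3$. So by \eqref{Tmom} and Chebyshev's inequality for the binomial law,
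\[
t-\log(L_{n,k}/k)=S_\tau+O_\P(e^{-m}),\qquad t-\log(L_{\infty,k}/k)=t+R_\infty+O_\P(e^{-m}).
\]
The first variable is within $3Je^{-m}$ of $\mathcal S$ with probability tending to $1$. For the second this probability tends to $0$, because $R_\infty$ has a bounded density and the $4Je^{-m}$-neighbourhood of $\mathcal S$ has measure at most $e^{-m/2+o(m)}$. By \eqref{exact}, $d_{n,k}\to1$.
\end{proof}

\subsection{The remaining results}

\begin{proof}[Proof of Corollary \ref{crl:finite}]
Part (i) follows from Theorem \ref{thm:fourier}(iii) and Lemma \ref{lmm:compare}. For (ii), since $d_{n,k}$ is monotone in $k$, it is enough to treat $k\le\sqrt n$. By Dirichlet's theorem \cite[Chapter II]{Schmidt}, for every real $K>1$ there is a $q\le K$ with $\beta(q)\le K^{-1/r}$. The choice $K=(tk)^{r/(2r+2)}$ gives
\[
\Lambda''\le2\,(t^r/k)^{1/(r+1)} .
\]
As $\frac12\log n\le t\le\log n$, (ii) follows from Lemma \ref{lmm:compare} and Theorem \ref{thm:fourier}(i).

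If $\beta(q)\ge cq^{-1/r}$ for all $q$, then separating the cases $q\le K$ and $q>K$ gives $\Lambda''\ge\min(1,c^2)(t^r/k)^{1/(r+1)}$. This tends to infinity when $k=o((\log n)^r)$. Otherwise $q\beta(q)^r\to0$ along a sequence $q\to\infty$. Along it take $k:=q^2$ and $n:=\lceil\exp(\beta(q)^{-2})\rceil$. Then $k=o((\log n)^r)$ while $\Lambda''\le3$, so $d_{n,k}$ does not tend to $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:none}]
Again assume that $k_n\le\sqrt n$. Choose an increasing sequence $n(q)\ge2$ with $k_{n(q)}\ge q^3$. The numbers $a\in(1,2)$ such that
\[
\dist(qa,\BZ)^2<\frac1{q\log n(q)}\qquad\mbox{for infinitely many }q
\]
form a dense $G_\delta$ set, which therefore contains an irrational $a$. Let $\xi$ be uniform on $\{1,a\}$. For those $q$, and $n=n(q)$, $\Lambda''\le2/q$. So $d_{n,k}\to1$ along this subsequence, by Lemma \ref{lmm:compare} and Theorem \ref{thm:fourier}(i).
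\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:small}]
Let $k':=\lceil\sqrt{kn}\rceil$, so that $k=o(k')$ and $d_{n,k'}\to0$. The contribution to $(K_{0:n},\ldots,K_{k:n})$ of the indices $i$ with $\hatQ_{i:n}\le k'$ is a function of the first $k'$ gaps, and the same function gives the corresponding contribution in the limit model. So it is enough to show that the other indices contribute nothing, with probability tending to $1$.

The expected number of $i$ with $\hatQ_{i:n}>k'$ and $\hatN_{i:n}\le k$ is
\begin{equation}\label{missed}
\sum_{m>k'}g_{m:n}\,\P(\Bin(m,H)\le k).
\end{equation}
In the limit model, \eqref{chain} shows that the expected number of $i$ with $Q_i=m$ and $N_i=m-\ell$ is $q^*(m,\ell)/(m\mu)$. So \eqref{missed} applies there with $1/(m\mu)$ in place of $g_{m:n}$. For integer $a\ge1$, the strong Markov property at the entrance to $[0,2a]$ and \eqref{green} give $\sum_{a<m\le2a}g_{m:n}\le2/\E H$. Also $\sum_{a<m\le2a}1/(m\mu)\le1/\mu$. By \eqref{bin}, both expectations are therefore at most
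\[
C\,\E\sum_{j\ge0}\min\Bigl(1,\frac{k+1}{2^jk'H}\Bigr).
\]
The sum tends to $0$ pointwise and is eventually bounded by $3+\log_2(1/H)$. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:coupling}]
Couple $R(T)$ and $R_\infty$ so that $\Theta:=R(T)-R_\infty\to0$ in probability. Use the same $B$ and $S'_\bullet$ for both sequences of Lemma \ref{lmm:entrance}, and realize the Yule process from $e_1,\ldots,e_k$ as in its proof. Put $y_i:=e_{k:k}-R_\infty-S'_i$, and $N_Y(y):=0$ for $y<0$. Almost surely the $i$th terms of the two sequences are $N_Y(y_i-\Theta)$ and $N_Y(y_i)$.

Fix $0<\delta<1$. Since $e^{-y}N_Y(y)$ has a positive limit almost surely, there are $y^*\ge1$ and $0<h^*\le1$ such that, with probability at least $1-\delta$,
\[
|N_Y(y')/N_Y(y)-1|\le\delta\qquad\mbox{whenever }y\ge y^*\mbox{ and }|y'-y|\le h^* .
\]
The points $R_\infty+S'_i$ have intensity $1/\mu$ and are independent of the Yule process. So the probability that some $y_i$ is within $h$ of a birth time in $[0,y^*+1]$ is at most $2he^{y^*+1}/\mu$. Choose $h\le h^*$ to make this at most $\delta$. Off these two exceptional events, and if $|\Theta|\le h$, the $i$th terms have ratio within $\delta$ of $1$ when $y_i\ge y^*$, and are equal when $y_i<y^*$. In particular the two sequences have the same number of non-zero terms, so their reversals can be compared term by term. The coupling extends to the remaining terms of $\hatQ_{\bullet:n}$ and $Q_\bullet$ by means of their conditional distributions.
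\end{proof}

\section{Further Remarks}

\subsection{Rates}
The bounds \eqref{exact} and \eqref{twosided} hold for all $k<n$. So any rate of convergence of $D(x)$ transfers to the gaps. For example, if $D(x)\le Ce^{-ax}$ for some $a>0$, then
\[
d_{n,k}\le C\,\E e^{-aT}=C\prod_{j=k+1}^n\frac{j}{j+a}=O\bigl((k/n)^a\bigr).
\]

\subsection{A linear range outside the GEM model}
The condition $k=o(n)$ is not always necessary, even if the model is not GEM. Consider the classical type II counter \cite[Chapter XI]{Feller}. Add a point at $0$ to a unit rate Poisson process on $(0,\infty)$, and keep those points which have no other point in the preceding unit interval. They form a renewal process with $U(dx)=\delta_0(dx)+e^{-1}\ind(x>1)\,dx$. Its spacing $\xi$ has a density, exceeds $1$, and has mean $e$. The argument for \eqref{density} shows that $D(x)=0$ for $x\ge1$. So for this model $d_{n,k}\le\P(T<1)\to0$ whenever $\limsup k/n<1/e$.

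\subsection{Scope}
The cases of lattice $\xi$ and of infinite mean lie outside Theorem \ref{thm:py} and are not treated here. For singular $\xi$ with infinite support, the exact criterion is \eqref{defA}. The Fourier conditions leave a factor $\log k$ undecided in that case, and Theorem \ref{thm:fourier}(iv) shows that this cannot be avoided.

\subsection{Examples}
If $H$ has any beta distribution, then $\xi$ has a density and $\E|\log H|<\infty$. So both the gaps and the small counts are approximated in total variation for all $k=o(n)$.

If $\xi$ takes the two values $1$ and $\sqrt2$, then $d_{n,k}\to0$ iff $k=o(\log n)$. If it takes the three values $1$, $2^{1/3}$ and $2^{2/3}$, then $d_{n,k}\to0$ iff $k=o((\log n)^2)$. Both statements follow from Corollary \ref{crl:finite}, because $(\alpha_1,\ldots,\alpha_r)$ is badly approximable whenever $1,\alpha_1,\ldots,\alpha_r$ is a basis of a real number field \cite[Chapter II]{Schmidt}.

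\appendix
\section{Renewal measures}

The following facts are standard; see \cite[Chapters V--VII]{Asmussen} and \cite[Chapter XI]{Feller}.

\begin{proposition}\label{prp:renewal}
Assume \eqref{nonlat}.
\begin{itemize}
\item[(a)] $U[x,x+h]\le U[0,h]<\infty$ for all real $x$ and all $h\ge0$.
\item[(b)] For a Schwartz function $\kappa$, the integral $\int\kappa(x-y)\,U(dy)$ is bounded in $x$ and tends to $\mu^{-1}\int\kappa$ as $x\to\infty$.
\item[(c)] $R(x)$ converges in distribution to $R_\infty$ as $x\to\infty$. The points $R_\infty+S'_i$ form the stationary renewal process, with intensity $1/\mu$. The law of its restriction to $(0,y)$ is invariant under $x\mapsto y-x$.
\item[(d)] If $\xi$ is spread out, then $D(x)\to0$ as $x\to\infty$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{lmm:local}
For all real $a$ and all $t>0$,
\[
\int_{a-1}^{a+1}\frac{t\,ds}{|1+t(1-\phi(s))|^2}\le\frac{\pi\,U[0,1]}{1-\cos1}.
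\]
\end{lemma}

\begin{proof}
With $Z_v$ as in the proof of Lemma \ref{lmm:upper}, the finite measure $U_t:=\int_0^\infty e^{-v/t}\P(Z_v\in\cdot)\,dv$ is dominated by $U$. Its Fourier transform is $\widehat U_t(s)=t/(1+t(1-\phi(s)))$, so
\[
\re\widehat U_t(s)=\frac{t(1+t\psi(s))}{|1+t(1-\phi(s))|^2}\ge\frac{t}{|1+t(1-\phi(s))|^2}.
\]
The Fej\'er kernel $\mathcal F(s):=(1-\cos s)/(\pi s^2)$ is non-negative, is at least $(1-\cos1)/\pi$ on $[-1,1]$, and has Fourier transform $(1-|x|)_+$. The claim follows from
\[
\int\mathcal F(s-a)\re\widehat U_t(s)\,ds=\int\cos(ax)(1-|x|)_+\,U_t(dx)\le U[0,1].\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} N. Alon and Y. Roichman. Random Cayley graphs and expanders. {\em Random Structures Algorithms} 5 (1994), 271--284.

\bibitem{AIM} G. Alsmeyer, A. Iksanov and A. Marynych. Functional limit theorems for the number of occupied boxes in the Bernoulli sieve. arXiv:1601.04274.

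\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e. Poisson process approximations for the Ewens sampling formula. {\em Ann. Appl. Probab.} 2 (1992), 519--535.

\bibitem{Asmussen} S. Asmussen. {\em Applied Probability and Queues}, 2nd ed. Springer, 2003.

\bibitem{Boyer} J.-B. Boyer. The speed of convergence in the renewal theorem. arXiv:1506.07625.

\bibitem{Carlsson} H. Carlsson. Remainder term estimates of the renewal function. {\em Ann. Probab.} 11 (1983), 143--157.

\bibitem{DPT} J.-J. Duchamps, J. Pitman and W. Tang. Renewal sequences and record chains related to multiple zeta sums. arXiv:1707.07776.

\bibitem{Feller} W. Feller. {\em An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{G04} A. Gnedin. The Bernoulli sieve. {\em Bernoulli} 10 (2004), 79--96.

\bibitem{GIM} A. Gnedin, A. Iksanov and A. Marynych. The Bernoulli sieve: an overview. arXiv:1005.5705.

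\bibitem{GIR} A. Gnedin, A. Iksanov and U. Roesler. Small parts in the Bernoulli sieve. {\em Discrete Math. Theor. Comput. Sci. Proc.} AI (2008). arXiv:0804.3052.

\bibitem{HS} D. Hensley and F. E. Su. Random walks with badly approximable numbers. arXiv:math/0102206.

\bibitem{Hormander} L. H\"ormander. {\em The Analysis of Linear Partial Differential Operators I}, 2nd ed. Springer, 1990.

\bibitem{LP} D. A. Levin and Y. Peres. {\em Markov Chains and Mixing Times}, 2nd ed. American Mathematical Society, 2017.

\bibitem{LS} J. Li and T. Sahlsten. Trigonometric series and self-similar sets. arXiv:1902.00426.

\bibitem{PY17} J. Pitman and Yu. Yakubovich. Extremes and gaps in sampling from a GEM random discrete distribution. {\em Electron. J. Probab.} 22 (2017), no. 44.

\bibitem{PY19} J. Pitman and Yu. Yakubovich. Gaps and interleaving of point processes in sampling from a residual allocation model. {\em Bernoulli} 25 (2019), 3623--3651.

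\bibitem{Schmidt} W. M. Schmidt. {\em Diophantine Approximation}. Lecture Notes in Mathematics 785. Springer, 1980.

\end{thebibliography}

\end{document}
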